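\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\K}{\mathop{\mathrm K}\limits_{n=1}^{\infty}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\tq}{\tilde q}
\newcommand{\tx}{\tilde x}
\newcommand{\ty}{\tilde y}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Multiple Limits and Infinite Products]
{Which Continued Fractions with Multiple Limits Have Product Formulas?}
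\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the continued fractions with partial numerators $-\omega_1\omega_2$
and partial denominators $\omega_1+\omega_2+\zeta q^{n+s}$, where
$\omega_1\ne\omega_2$ and $\zeta$ are roots of unity and $s$ is rational.
Each has finitely many limits. We prove that, up to tails and equivalence,
only two of them have limits expressible by infinite products: the
Rogers--Ramanujan fraction outside the unit circle, and Ramanujan's fraction
with three limits. This answers a question of Bowman and Mc Laughlin.

In every other case, any three of the limits, together with all their
derivatives in $q$, are algebraically independent over the differential field
generated by $q$-products and modular forms.

The underlying result is a classification for Hahn--Exton $q$-Bessel series.
It also shows that $\sum\zeta^nq^{n^2+sn}/(q;q)_n$ satisfies an algebraic
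differential equation over that field only when $\zeta=1$ and $s$ is an
integer, which is when the Rogers--Ramanujan identities evaluate it.
\end{abstract}

\maketitle

\section{Introduction}

A divergent continued fraction may still have a few definite limits, and one
would then like to know what they are. For $q$-continued fractions the model
answer is a formula in infinite products. Such formulas are found one at a
time, and an unsuccessful search does not show that none exists. Here we decide
the matter for a whole family of continued fractions with multiple limits.

We first fix notation. Put $e(w)=e^{2\pi iw}$ and $q^s=e(s\tau)$, where
$\Im\tau>0$. A \emph{monomial} is a function $\zeta q^s$ with $\zeta$ a root of
unity and $s$ rational. As usual,
\[
(z;q)_n=\prod_{k=0}^{n-1}(1-zq^k),\qquad
\theta(z)=\theta(z;q)=(z;q)_\infty(q/z;q)_\infty .
\]
The $n$-th canonical numerator and denominator of a continued fraction are
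written $P_n$ and $Q_n$.

The two classical examples are
\begin{equation}\label{RR}
1+\K\frac{q^n}{1}
\end{equation}
and
\begin{equation}\label{R3}
\K\frac{-1}{1+q^n}.
\end{equation}
Outside the unit circle, \eqref{RR} has two limits, both given by
Rogers--Ramanujan products. Inside the unit circle, \eqref{R3} has three limits
$L$. Ramanujan stated, and Andrews, Berndt, Sohn, Yee and Zaharescu
\cite{ABSYZ} proved, that the three values of $1/(1+L)$ are
\begin{equation}\label{Ram}
-\omega^2\,
\frac{(\omega^2q;q)_\infty-\omega^{j+1}(\omega q;q)_\infty}
     {(\omega^2q;q)_\infty-\omega^{j-1}(\omega q;q)_\infty}\,
\frac{(q^2;q^3)_\infty}{(q;q^3)_\infty},\qquad j=0,1,2,
\end{equation}
where $\omega=e(1/3)$. See also Ismail and Stanton \cite{IS}.

Bowman and Mc Laughlin \cite{BM} placed both examples in a general theory. They
extended \eqref{R3} to a fraction with any number of limits and evaluated the
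limits as quotients of series. Their paper ends by asking whether these
quotients can be expressed in terms of infinite products. A later evaluation
\cite{BM2} is again in terms of series.

Since \eqref{Ram} already involves sums and quotients of products, the question
should be asked about a field. Let $\cP$ be the field generated over $\C$ by
all monomials $z$, all products $(z;q)_\infty$, and all their derivatives with
respect to $\tau$. It contains $(z;q^M)_\infty=\prod_{w^M=z}(w;q)_\infty$ for
every $M\ge1$. In particular it contains Dedekind's $\eta$ and the
$j$-invariant, so every modular form of integral or half-integral weight is
algebraic over $\cP$. Functions are \emph{differentially independent} over
$\cP$ if they and all their derivatives are algebraically independent over
$\cP$. A single such function is \emph{differentially transcendental}.

\subsection{Continued fractions with multiple limits}

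Let $\omega_1\ne\omega_2$ be $m$-th roots of unity, let $c$ be a monomial, and
define
\begin{equation}\label{G}
G:=\K\frac{-\omega_1\omega_2}{\omega_1+\omega_2+cq^n}.
\end{equation}
By the main theorem of \cite{BM}, the limits $A_j=\lim_kP_{mk+j}$ and
$B_j=\lim_kQ_{mk+j}$ exist and satisfy $A_1B_0-A_0B_1=-\omega_1\omega_2$. The
number $r$ of distinct limits $A_j/B_j$ of $G$ is the order of
$\omega_1/\omega_2$. Our main result says that, with two exceptions, this
determinant formula is the only relation.

\begin{theorem}\label{T1}
The limits of $G$ lie in $\cP$ in the following two cases, where $k\in\Z$:
\begin{enumerate}
\item[(i)] $\omega_2=-\omega_1$ and $c=\pm\omega_1q^{k+1/2}$;
\item[(ii)] $\omega_1/\omega_2$ is a primitive cube root of unity and
$c=(\omega_1+\omega_2)q^k$.
\end{enumerate}
In every other case, any three of $A_0,A_1,B_0,B_1$ are differentially
independent over $\cP$. So are any three distinct limits of $G$, or both limits
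if $r=2$.
\end{theorem}

Up to tails and equivalence transformations, case (ii) is \eqref{R3}, and case
(i) is \eqref{RR} with $q$ replaced by $q^{-2}$. The fractions in the question
of Bowman and Mc Laughlin have $\omega_1\omega_2=c=1$. Among these, Ramanujan's
is therefore the only one with a product formula (Corollary \ref{C1}).

\subsection{A theorem on $q$-Bessel series}

The limits of \eqref{G} are governed by the Hahn--Exton $q$-Bessel function. We
use it in a form which displays the symmetry noted by Koornwinder and Swarttouw
\cite{KS}:
\[
J(x,y)=J(x,y;q):=\sum_{i,j\ge0}
\frac{(-1)^{i+j}q^{(i+j)(i+j+1)/2}x^iy^j}{(q;q)_i(q;q)_j}.
\]
Set $J^*(x,y)=J(1/x,y/x)$ and
\[
U(x,y):=\begin{pmatrix}J(x,y)&J^*(x,y)\\ J(x,qy)&x^{-1}J^*(x,qy)\end{pmatrix}.
\]
We will see that $\det U(x,y)=\theta(x)/x$.

\begin{theorem}\label{T2}
Let $x$ and $y$ be monomials, with $x\notin q^{\Z}$. Any three entries of
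$U(x,y)$ are differentially independent over $\cP$ if and only if neither of
the following holds:
\begin{enumerate}
\item[(I)] $x^2,y^2\in q^{\Z}$ and $y,xy\notin q^{\Z}$;
\item[(II)] $x^3,xy\in q^{\Z}$.
\end{enumerate}
\end{theorem}

\subsection{The generalized Rogers--Ramanujan continued fraction}

Let
\[
R(\lambda)=R(\lambda;q):=\sum_{n\ge0}\frac{\lambda^nq^{n^2}}{(q;q)_n},
\qquad\text{so that}\qquad
1+\K\frac{\lambda q^n}{1}=\frac{R(\lambda)}{R(\lambda q)}.
\]
The Rogers--Ramanujan identities and the relation
$R(\lambda)=R(\lambda q)+\lambda qR(\lambda q^2)$ show that $R(\lambda)\in\cP$
for $\lambda\in q^{\Z}$. No other monomial gives an identity of this kind.

\begin{theorem}\label{T3}
If $\lambda$ is a monomial and $\lambda\notin q^{\Z}$, then $R(\lambda)$ and
$R(\lambda q)$ are differentially independent over $\cP$.
\end{theorem}

Zagier \cite{Z} determined the modular Nahm sums of rank one. In particular, he
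showed that a power of $q$ times $R(q^s)$ is modular only for $s=0,1$.
Difference Galois theory \cite{HS,DHR} gives differential transcendence for
solutions of $q$-difference equations as functions of a free argument, whereas
here the argument is specialized and only $q$ varies. The closest result we
know in the variable $q$ is \cite[Theorem 3]{PA}. It proves differential
transcendence, over the germs meromorphic at $q=1$, for quotients of values of
$R$ whose argument has a pole of order at least two at $q=1$.

Our proofs start from the factorization of integrals of Faddeev's quantum
dilogarithm into $q$-series, as developed in \cite{BDP,GK,GW}. It shows that
$U$ transforms under $\tau\mapsto-1/\tau$ by a matrix which continues across
the positive real axis (Section 3). A differential relation then forces a
linear relation (Section 4). Estimates near $q=1$ (Section 5) let us compute
this linear relation twice, once from each side of $\tau=0$. The two answers
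are incompatible outside the exceptional cases (Section 6). This comparison was
suggested by the description of Stokes matrices as bilinear $q$-series due to
Garoufalidis, Gu and Mari\~no \cite{GGM}, but no resurgence is assumed.

\section{Functional Equations}

Summing over $i$ by Euler's identity gives
$J(x,y)=(qx;q)_\infty I(x,y;q)$, where
\[
I(x,y;q):=\sum_{n\ge0}\frac{(-y)^nq^{n(n+1)/2}}{(q;q)_n(qx;q)_n}.
\]
This series also converges for $|q|>1$, and term by term
\begin{equation}\label{inv}
I(x,y;1/q)=I(1/x,y/x;q).
\end{equation}

\begin{lemma}\label{Lfe}
We have $\det U(x,y)=\theta(x)/x$, and
\begin{align}
J(x,y)&=J(x,qy)-qyJ(qx,qy),\label{c1}\\
J(x,y)&=(1+x-qy)J(x,qy)-xJ(x,q^2y),\label{c2}\\
J(x,y)&=(1-qx-qy)J(qx,qy)-q^3xyJ(q^2x,q^2y).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Comparing coefficients in $J$ gives \eqref{c1}, and comparing coefficients in
$I$ gives \eqref{c2}. By \eqref{c1} and symmetry,
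\begin{align*}
J(x,y)&=J(qx,y)-qxJ(qx,qy),\\
J(qx,y)&=J(qx,qy)-qyJ(q^2x,qy),\\
J(q^2x,qy)&=J(qx,qy)+q^2xJ(q^2x,q^2y),
\end{align*}
and these give \eqref{c3}. By \eqref{c2}, both $J(x,q^ny)$ and
$x^{-n}J^*(x,q^ny)$ satisfy
\begin{equation}\label{rec}
f_{n-1}=(1+x-q^ny)f_n-xf_{n+1}.
\end{equation}
Hence $\det U(x,y)=\det U(x,qy)=\dots=\det U(x,0)=\theta(x)/x$.
\end{proof}

\begin{lemma}\label{Lcf}
For the fraction \eqref{G}, put $x=\omega_1/\omega_2$, $y=-c/\omega_2$ and
\[
Y=\begin{pmatrix}1&0\\0&\omega_1\end{pmatrix}U(x,y)
\begin{pmatrix}\omega_1(qx;q)_\infty&0\\0&\omega_2(q/x;q)_\infty\end{pmatrix}^{-1}.
\]
Then $(A_j,B_j)=(\omega_1^j,\omega_2^j)\,Y^{-1}$.
\end{lemma}

\begin{proof}
By \eqref{c2}, the vector
\[
Y_n=\bigl(\omega_1^nI(x,q^{n+1}y;q),\ \omega_2^nI(1/x,q^{n+1}y/x;q)\bigr)
\]
satisfies the same recurrence as $P_n$ and $Q_n$. The rows of $Y$ are $Y_{-1}$
and $Y_0$, so $Y_n=(P_n,Q_n)Y$. Let $n\to\infty$ in a residue class modulo $m$.
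\end{proof}

Call an invertible $2\times2$ matrix of functions \emph{free} if its class in
$\PGL$ generates an extension of $\cP$ of differential transcendence degree
three. Multiplying on either side by an invertible matrix over $\cP$ does not
affect this property. When the determinant lies in $\cP$, it is equivalent to
the differential independence of any three entries. We call a pair of monomials
$(x,y)$, with $x\notin q^{\Z}$, free if $U(x,y)$ is free.

\begin{lemma}\label{Lsym}
Whether $(x,y)$ is free is unaffected by conjugating the roots of unity in $x$
and $y$, by the substitution $\tau\mapsto\tau+1$, and by replacing $(x,y)$ with
$(x,qy)$, with $(1/x,y/x)$ or, when $y\notin q^{\Z}$, with $(y,x)$.
\end{lemma}

\begin{proof}
The maps $f(\tau)\mapsto\overline{f(-\bar\tau)}$ and
$f(\tau)\mapsto f(\tau+1)$ preserve $\cP$, which gives the first two claims.
The third follows from \eqref{rec}. The matrix $U(1/x,y/x)$ is obtained from
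$U(x,y)$ by exchanging the columns and multiplying the second row by $x$.

For the last claim, \eqref{c1} shows that a row operation turns $U(x,y)$ into
\begin{equation}\label{V}
V(x,y)=\begin{pmatrix}J(x,y)&J^*(x,y)\\ J(qx,qy)&-J^*(qx,qy)/(qy)\end{pmatrix}.
\end{equation}
The matrices $V(x,y)$ and $V(y,x)$ have the same first column. The determinant
formed from their second columns is $(qx)^{-1}\det U(y/x,1/(qx))$. So all
determinants formed from the three columns lie in $\cP$. By Cramer's rule,
$V(x,y)^{-1}V(y,x)$ is a matrix over $\cP$.
\end{proof}

Thus the triple $(1,x,y)$ may be permuted and rescaled, as long as the new $x$
is not in $q^{\Z}$.

\section{Continuation Across the Unit Circle}

Let $\C'=\C\setminus(-\infty,0]$. Let $\cO$ be the ring of functions $f$
holomorphic on $\C'$ which satisfy a bound
\[
\log|f(\tau)|\le C(|\tau|+|\tau|^{-1})
\]
in each sector $|\arg\tau|\le\vartheta<\pi$. It contains $\tau^{\pm1}$,
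$e(c\tau)$ and $e(c/\tau)$ for constant $c$. It is stable under
differentiation, under $\tau\mapsto1/\tau$ and under $\tau\mapsto\tau+1$. Let
$\cK$ be its field of fractions. We write $\tq^{\,s}=e(-s/\tau)$, and
throughout
\[
p=e^{-4\pi^2/t},\qquad t\to0^+ .
\]
On the \emph{upper ray} $\tau=it/2\pi$ we have $q=e^{-t}$ and $\tq=p$. On the
\emph{lower ray} $\tau=-it/2\pi$ we have $1/q=e^{-t}$ and $1/\tq=p$. We say
that $f$ has \emph{size} $(\nu_1,\nu_2)$ if $|f|\le p^{-\nu_1-o(1)}$ on the
upper ray and $|f|\le p^{-\nu_2-o(1)}$ on the lower ray.

\begin{lemma}\label{LO}
\textup{(i)} If $f$ is holomorphic on $\C'$ and
$\log|f(\tau)|\le C(1+|\tau|^2)/|\Im\tau|$ for nonreal $\tau$, then $f\in\cO$.

\textup{(ii)} If $f\in\cK$ has the integer period $N\ge1$, then
$f\in\C(q^{1/N})$.

\textup{(iii)} Let $f$ be holomorphic for $\Re\tau\ge0$, $0<|\tau|\le\delta$,
with $\log|f|\le C/|\tau|$. If $f$ has size $(\nu_1,\nu_2)$ and
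$\nu_1+\nu_2<0$, then $f=0$.
\end{lemma}

\begin{proof}
(i) By Domar's form of the Levinson--Sj\"oberg theorem \cite{D}, the
subharmonic functions on a plane domain which are at most $1/|\Im w|$ are
uniformly bounded above on compact subsets. Apply this, for all $\rho>0$, to
$\log|f(\rho w)|/(4C(\rho+\rho^{-1}))$ on $\{w\in\C':1/2<|w|<2\}$.

For the other parts we use Carleman's formula \cite[\S3.7]{T}. If $g\ne0$ is
holomorphic for $\Re s\ge0$, $|s|\ge\rho_0$, with zeros $r_ke^{i\vartheta_k}$,
then as $\rho\to\infty$,
\begin{multline*}
\sum_{r_k<\rho}\Bigl(\frac1{r_k}-\frac{r_k}{\rho^2}\Bigr)\cos\vartheta_k
=\frac1{\pi\rho}\int_{-\pi/2}^{\pi/2}
\log|g(\rho e^{i\vartheta})|\cos\vartheta\,d\vartheta\\
+\frac1{2\pi}\int_{\rho_0}^{\rho}\Bigl(\frac1{v^2}-\frac1{\rho^2}\Bigr)
\log|g(iv)g(-iv)|\,dv+O(1).
\end{multline*}

(ii) The function $f$ is meromorphic in $q^{1/N}$ on $\C\setminus\{0\}$. If it
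is not rational, it takes some value $c$ infinitely often, by Picard's theorem.
Write $f=f_1/f_2$ with $f_i\in\cO$, and put $g(s)=(f_1-cf_2)(s+1)$. Then $g$
vanishes on infinitely many disjoint progressions of difference $N$ in the
right half-plane. Each contributes $N^{-1}\log\rho+O(1)$ to the left side of
Carleman's formula. This is impossible, since the right side is at most
$O(\log\rho)$.

(iii) This is Carlson's theorem. If $f\ne0$ and $g(s)=f(1/s)$, the right side
of Carleman's formula tends to $-\infty$, while the left side is nonnegative.
\end{proof}

The hypothesis of (i) will be checked as follows. Put $v=\Im\tau>0$. Expanding
the logarithm shows that, for a monomial $z$,
\begin{equation}\label{crude}
\bigl|\log|(z;q)_\infty|\bigr|=O(v+1/v),
\end{equation}
unless the product vanishes identically. Summing over $i$ in the definition of
$J$ gives $|J(x,y)|\le(-|qx|;|q|)_\infty(-|qy|;|q|)_\infty$. So $\log|J(x,y)|$
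has an upper bound of the same form, for monomials $x$ and $y$. Finally,
$|\Im\tau|^{\pm1}$ and $|\Im(1/\tau)|^{\pm1}$ are all at most
$(1+|\tau|^2)/|\Im\tau|$.

We next recall Faddeev's function \cite{F}; see \cite[Appendix A]{AK}, in whose
notation it is $\Phi_{\mathsf b}(c_{\mathsf b}+iw/\mathsf b)$ with
$\mathsf b^2=\tau$. The quotient
\[
\varphi(w)=\varphi(w;\tau)=\frac{(q\,e(w);q)_\infty}{(e(w/\tau);\tq)_\infty}
\]
extends meromorphically to $w\in\C$, $\tau\in\C'$. Its poles are at
$w=j\tau+l$ for integers $j,l\ge0$, and
$\varphi(w;\tau)=\varphi(w/\tau;1/\tau)$. Suppose $|\arg\tau|<3\pi/4$. Then
$\varphi(\sqrt\tau\,\xi)$ is $O(1)$ as $\xi\to\infty$ with $\arg\xi$ near
$3\pi/8$, and is $O(|e^{-\pi i\xi^2}|e^{C|\xi|})$ with $\arg\xi$ near
$-3\pi/8$. Both estimates are locally uniform in $\tau$.

For rational $\alpha,a,\beta,b$ with $(\alpha,a)\notin\Z^2$, put
$u=\alpha\tau+a$, $v=\beta\tau+b$ and
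\begin{equation}\label{xy}
\begin{aligned}
x&=e(u)=e(a)q^\alpha,&y&=e(v)=e(b)q^\beta,\\
\tx&=e(u/\tau)=e(\alpha)\tq^{-a},\qquad&\ty&=e(v/\tau)=e(\beta)\tq^{-b}.
\end{aligned}
\end{equation}
Put also
\begin{equation}\label{E}
\begin{split}
E&=e\Bigl(\frac{u(u-2v-\tau+1)}{2\tau}\Bigr)\\
&=e\Bigl(\alpha a-\alpha b-\beta a+\frac{\alpha-a}2\Bigr)\,
q^{\alpha(\alpha-2\beta-1)/2}\,\tq^{-a(a-2b+1)/2}.
\end{split}
\end{equation}
The next lemma is a case of the factorization in \cite{BDP,GK,GW}. We include
the proof because we need both half-planes and the growth bound.

\begin{lemma}\label{LW}
There is a function $W(u,v)\in\cO$ which for $\Im\tau>0$ equals
\begin{equation}\label{Wup}
\frac{J(x,y;q)J^*(\tx,\ty;\tq)-E\,J^*(x,y;q)J(\tx,\ty;\tq)}{\theta(\tx;\tq)},
\end{equation}
and for $\Im\tau<0$ equals
\begin{equation}\label{Wlow}
\frac{J^*(x,y;1/q)J(\tx,\ty;1/\tq)-(xE/\tx)\,J(x,y;1/q)J^*(\tx,\ty;1/\tq)}
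{\theta(x;1/q)}.
\end{equation}
\end{lemma}

\begin{proof}
For $|\arg\tau|<3\pi/4$ consider
\[
\int\varphi(w)\,\varphi(w+u)\,e\Bigl(\frac{w(w+2v+\tau+1)}{2\tau}\Bigr)dw .
\]
Here $w=\sqrt\tau\,\xi$, and $\xi$ runs over two rays with directions
$\pm3\pi/8$ issuing from a large negative number, so that all poles lie between
them. The integrand has Gaussian decay, and the integral is holomorphic in
$\tau$.

Let $\tau=iT$ with $T>0$, and $w=w_1+iw_2$. At a fixed positive distance from
$\Z+\tau\Z$, the product formula gives
\[
\log|\varphi(w)|\le\frac\pi T\bigl(\min(w_2,0)^2-\max(w_1,0)^2\bigr)+O(1+|w|).
\]
Away from this lattice and its translate by $-u$, the logarithm of the modulus
of the integrand is therefore at most
$-\pi(w_1|w_1|+w_2|w_2|)/T+O(1+|w|)$. So the contour may be closed between the
rays. The poles are simple, and
\[
\varphi(w+j\tau+l)=
\frac{\varphi(w)}{(q\,e(w);q)_j\,(\tq^{-1}e(w/\tau);\tq^{-1})_l}.
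\]
Hence the sum of the residues is $\operatorname{Res}_{w=0}\varphi$ times
\[
\varphi(u)I(x,y;q)I(\tx,\ty;1/\tq)
+\frac E{\tx}\,\varphi(-u)I(1/x,y/x;q)I(1/\tx,\ty/\tx;1/\tq).
\]
The same evaluation holds for $\tau=-iT$, by the substitution
$(w,u,v,\tau)\mapsto(w/\tau,u/\tau,v/\tau,1/\tau)$. By \eqref{inv} and
$\theta(1/z)=-\theta(z)/z$, the last display equals \eqref{Wup} or \eqref{Wlow}
according to the sign of $\Im\tau$.

By the transformation law of $\eta$, the residue of $\varphi$ at $0$ is a
nonzero constant times $\sqrt\tau\,e(-(\tau+1/\tau)/24)$. So \eqref{Wup} and
\eqref{Wlow}, which are holomorphic in their half-planes, continue each other
across the positive real axis. The resulting function lies in $\cO$ by Lemma
\ref{LO}(i) and the bounds at \eqref{crude}.
\end{proof}

Write $\widetilde U=U(\tx,\ty;\tq)$ and
$\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
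Replacing $v$ by $v+j\tau-k$ multiplies $y$, $\ty$ and $E$ by $q^j$,
$\tq^{\,k}$ and $x^{-j}\tx^k$ respectively. So \eqref{Wup} gives
\[
\bigl(\tx^{-k}W(u,v+j\tau-k)\bigr)_{j,k=0,1}
=\theta(\tx;\tq)^{-1}\,U(x,y)\operatorname{diag}(1,E)\,\epsilon\,
\widetilde U^{\mathsf T}.
\]
The determinant of this matrix is $E\theta(x;q)/(x\tx\,\theta(\tx;\tq))$. By
Jacobi's transformation it has the form $c_0\,e(c_1\tau+c_2/\tau)$ with
$c_0\neq0$. Since
$\epsilon\widetilde U^{\mathsf T}=(\det\widetilde U)\widetilde U^{-1}\epsilon$,
there is a matrix $\Omega\in\mathrm{SL}_2(\cO)$ such that
\begin{equation}\label{cocycle}
U(x,y;q)\operatorname{diag}(1,E)=\Omega\;U(\tx,\ty;\tq)\qquad\text{in }\PGL .
\end{equation}

\section{A Result on Matrices of $q$-Series}

The following proposition uses only the shape of \eqref{cocycle}.

\begin{proposition}\label{P1}
Let $M$ and $\widetilde M$ be invertible $2\times2$ matrices whose entries are
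Laurent series in some $q^{1/N}$, meromorphic at $0$ and convergent for
$0<|q|<1$. Suppose that $M(\tau)=\Omega(\tau)\widetilde M(-1/\tau)$ in $\PGL$,
where $\Omega\in\mathrm{SL}_2(\cO)$, and that $M$ is not free. Then:

\textup{(a)} $\widetilde M$ is not free.

\textup{(b)} There is a row vector $\ell\ne0$, with entries convergent Puiseux
series in $\tau$, such that on the upper ray the ratio of the two entries of
$\ell M$ is a convergent Puiseux series in $p$, or is identically $\infty$.
\end{proposition}

\begin{proof}
Let $k=\bigcup_N\C(q^{1/N})$ and $\tilde k=\bigcup_N\C(\tq^{1/N})$. Both are
subfields of $\cK$. As a differential field, $\cP$ is generated over $k$ by
$(q;q)_\infty$ and the nonzero products $(e(a)q^\alpha;q)_\infty$ with
$0\le\alpha<1$ and $-1\le a<0$.

Each such generator $\Pi$ satisfies
$\Pi(\tau)=\psi(\tau)\widetilde\Pi(-1/\tau)$, where $\widetilde\Pi$ is a
product in $\cP$ and $\psi\in\cO$. For $(q;q)_\infty$ this is the
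transformation law of $\eta$. For the others take
$\psi=\varphi((\alpha-1)\tau+a)$. This has no poles on $\C'$, and it lies in
$\cO$ by \eqref{crude} and Lemma \ref{LO}(i).

A differential relation for $M$ involves finitely many generators
$\Pi=(\Pi_1,\dots,\Pi_s)$, and derivatives up to some order $n\ge1$. Put
\[
\mathcal R=\C[\varepsilon]/(\varepsilon^{n+1}),\qquad
L=\PGL(\mathcal R),\qquad X=L\times(\mathcal R^\times)^s .
\]
The complex algebraic group $\cG=X\rtimes\operatorname{Aut}(\mathcal R)$ acts
on $X$ by left translations and substitutions. The subgroup $L$ is normal, and
$\cG/L$ is solvable. With $\tilde\tau=-1/\tau$, the Taylor expansions
\[
\gamma=\bigl(M(\tau+\varepsilon),\Pi(\tau+\varepsilon)\bigr),\qquad
\tilde\gamma=\bigl(\widetilde M(\tilde\tau+\varepsilon),
\widetilde\Pi(\tilde\tau+\varepsilon)\bigr)
\]
are points of $X$ whose coordinates are meromorphic functions of $\tau$. We
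have $\gamma=\Gamma\tilde\gamma$, where $\Gamma\in\cG(\cK)$ is the substitution
$\varepsilon\mapsto1/\tau-1/(\tau+\varepsilon)$ followed by translation by
$(\Omega(\tau+\varepsilon),\psi(\tau+\varepsilon))$.

Let $Z$ and $\widetilde Z$ be the subvarieties of $X$ cut out by all algebraic
relations over $\cK$ satisfied by $\gamma$ and $\tilde\gamma$. Then
$Z=\Gamma\widetilde Z$. The assumed relation shows that $Z$ is not of the form
$L\times Z'$. In other words, $Z$ is not stable under $L$.

\emph{Claim 1: The ideals of $Z$ and $\widetilde Z$ are generated over $k$ and
$\tilde k$ respectively.}

For a suitable $N$, the substitution $\tau\mapsto\tau+N$ fixes $\gamma$ and
maps $\cK$ into itself. It therefore maps the $\cK$-space of relations of
bounded degree into itself. The reduced echelon basis of this space is unique,
so it is fixed. By Lemma \ref{LO}(ii), its coefficients lie in $k$. For
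$\widetilde Z$ use $1/\tau\mapsto1/\tau+N$.

If $\widetilde M$ were free, Claim 1 would make $\widetilde Z$ stable under
$L$. Then $Z$ would be stable too, since $L$ is normal. This proves (a).

\emph{Claim 2: There are a subvariety $Z_0\subset X$ defined over $\C$, and
elements $g,\tilde g\in\cG$ algebraic over $k,\tilde k$ respectively, with
$Z=gZ_0$ and $\widetilde Z=\tilde gZ_0$.}

Write the equations of $Z$ and $\widetilde Z$ with coefficients polynomial in
$z=q^{1/N}$ and $\tilde z=\tq^{1/N}$ respectively. The pairs $(z,\tilde z)$ for
which the resulting varieties are translates under $\cG$ form a constructible
subset of the plane. The functions $q^{1/N}$ and $\tq^{1/N}$ are algebraically
independent over $\C$, as one sees on the upper ray. So this subset contains
the generic point, and hence the complement of a curve. Specialize $\tilde z$
to a constant whose line is not contained in the curve. This gives $Z_0$ and
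$g$. Now $\widetilde Z$ is a translate of $Z_0$ over an extension of
$\tilde k$, and so over its algebraic closure. The claim follows.

Thus $g^{-1}\Gamma\tilde g$ lies in the stabilizer $\cS$ of $Z_0$. This is an
algebraic group over $\C$ which does not contain $L$. To prove (b), it suffices
to find $\ell$ such that $\ell\Omega$ is proportional to a vector of convergent
Puiseux series in $\tq$. There are two cases.

\emph{Case 1: The image of $\cS$ in $\PGL$ is a proper subgroup.} Its identity
component is then solvable, so it fixes the line of a constant row vector
$\ell^0$. Denote the images of $g$ and $\tilde g$ in $\PGL$ by the same
letters. Choose a constant $g_0$ in the component containing
$g^{-1}\Omega\tilde g$, and put $\ell=\ell^0g_0^{-1}g^{-1}$. Then $\ell\Omega$
is proportional to $\ell^0\tilde g^{-1}$. Here $\ell$ is algebraic in $q$, and
$\ell^0\tilde g^{-1}$ is algebraic in $\tq$. Continuing the identity to the
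upper ray, and expanding at $q=1$ and $\tq=0$, gives (b).

\emph{Case 2: $\cS$ maps onto $\PGL$.} Here we follow the idea of Cassidy's
description \cite{C} of the dense differential subgroups of $\mathrm{SL}_2$.
The group $\cG$ acts by affine maps on the logarithmic derivatives
$f'f^{-1}|_{\varepsilon=0}\in\sltwo$ of elements $f\in L$. Let
$\bar\cS\subset\sltwo\rtimes(\PGL\times\C^\times)$ be the image of $\cS$. The
translations in $\bar\cS$ form a $\PGL$-invariant subspace, which is $0$ or
$\sltwo$.

Suppose it is $\sltwo$. The last term of the derived series of the identity
component of $\cS$ then lies in $L$ and maps onto $\sltwo\rtimes\PGL$. So its
Lie algebra maps onto $\sltwo\otimes\mathcal R/(\varepsilon^2)$. Since
$[\sltwo,\sltwo]=\sltwo$, repeated brackets show that this Lie algebra is all
of $\sltwo\otimes\mathcal R$. Then $L\subset\cS$, a contradiction.

Hence $\bar\cS$ is isomorphic to a subgroup of $\PGL\times\C^\times$ containing
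$\PGL$. It is reductive, so it fixes a point of the affine space $\sltwo$.
Applying $g$ and $\tilde g$ to this point gives matrices $\Lambda$ and
$\tilde\Lambda$, algebraic over $k$ and $\tilde k$, with
\begin{equation}\label{conn}
\Lambda=\Omega'\Omega^{-1}+\tau^{-2}\,\Omega\tilde\Lambda\Omega^{-1}.
\end{equation}
After averaging over conjugates over $\cK$, we may assume that their entries
lie in $\cK$. An element of $\cK$ algebraic over $\C(q^{1/N})$ has only
finitely many translates by positive multiples of $N$, so it is periodic. By
Lemma \ref{LO}(ii), $\Lambda$ is defined over $k$. In the same way,
$\tilde\Lambda$ is defined over $\tilde k$.

The right side of \eqref{conn} has no poles at large real $\tau$. By
periodicity, $\Lambda$ has no real poles at all. So $Y'=\Lambda Y$ has a
holomorphic solution of determinant one near $\tau=0$. By \eqref{conn},
$\widetilde Y=\Omega^{-1}Y$ satisfies
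$d\widetilde Y/d\tilde\tau=\tilde\Lambda\widetilde Y$ for large
$\Im\tilde\tau$. Choose a constant row vector $\ell^0$ such that
$\ell^0\widetilde Y^{-1}$ is an eigenvector of the monodromy
$\tilde\tau\mapsto\tilde\tau+N$, where $N$ is a period of $\tilde\Lambda$.
Since $\Omega\in\mathrm{SL}_2(\cO)$, this vector grows at most like a power of
$1/|\tq|$ in vertical half-strips. It is therefore a complex power of $\tq$
times a vector meromorphic at $\tq^{1/N}=0$. Take $\ell=\ell^0Y^{-1}$, so that
$\ell\Omega=\ell^0\widetilde Y^{-1}$.
\end{proof}

By \eqref{E} and \eqref{cocycle}, the proposition applies to
\begin{equation}\label{M}
M=U(x,y)\operatorname{diag}\bigl(1,q^{\alpha(\alpha-2\beta-1)/2}\bigr).
\end{equation}

\section{A Poincar\'e-Type Recurrence Near $q=1$}

The points $1$, $e(a)$, $e(b)$ divide the unit circle into three arcs, possibly
of length zero. Call $(a,b)\in(\mathbb Q/\Z)^2$ \emph{good} if one arc is
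strictly shorter than both others. After permuting, rotating and possibly
conjugating the three points, a good pair satisfies
\begin{equation}\label{norm}
0\le b<a-b\le1-a .
\end{equation}
These inequalities imply $b<1/3$ and $0<a<2/3$.

\begin{lemma}\label{Lrate}
Assume \eqref{norm}. There are real numbers $h$ and $\mu$, depending only on
$a$ and $b$, such that for $q=e^{-t}$, $x=e(a)q^\alpha$ and $y=e(b)q^\beta$,
\[
|J(x,y)|=p^{-h-\mu/2+o(1)},\quad |J^*(x,y)|=p^{-h+\mu/2+o(1)},\quad
|\theta(x)|=p^{-2h+o(1)}.
\]
Moreover, $d:=\mu+(1-a)(a/2-b)$ satisfies
\begin{equation}\label{d}
0<d<a/2-b .
\end{equation}
\end{lemma}

\begin{proof}
Both $t\log|(qx;q)_\infty|$ and $t\log|(q/x;q)_\infty|$ tend to
$\int_0^1\log|1-\sigma e(a)|\,d\sigma/\sigma$. Call this number $4\pi^2h$.

\emph{Claim: Let $b'$ be $b$ or $a-b$, and let $X=e(a)$ and $Y=\sigma e(b')$
with $0\le\sigma\le1$. For $0\le s\le1$, the roots of}
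\begin{equation}\label{char}
\rho^2-(1-sX-sY)\rho+s^2XY=0
\end{equation}
\emph{have distinct moduli.}

If not, then $s>0$, and for some $\kappa\in[-1,1]$,
\[
s^{-1}e\Bigl(-\frac{a+b'}2\Bigr)=e\Bigl(\frac{a-b'}2\Bigr)
+\sigma e\Bigl(-\frac{a-b'}2\Bigr)+2\kappa\sqrt\sigma .
\]
The imaginary parts give $-s^{-1}\sin\pi(a+b')=(1-\sigma)\sin\pi(a-b')$. Since
$0<a+b'\le1$ and $0\le a-b'<1$, this forces $a+b'=1$. Then $b'=a-b$, so
$a-b'<1/3$. The real parts now give $-1/s>(1+\sigma)/2-2\sqrt\sigma\ge-1$,
which is false. This proves the claim.

Let $(X,Y)$ range over a small compact neighbourhood of the segment in the
claim, and let $\rho(s)$ be the larger root of \eqref{char}. It is a smooth
nonvanishing function. It is also an attracting fixed point of
$w\mapsto1-sX-sY-s^2XY/w$, uniformly in all the parameters. By \eqref{c3}, the
ratios $w_n=J(q^nX,q^nY)/J(q^{n+1}X,q^{n+1}Y)$ satisfy
\[
w_n=1-q^{n+1}(X+Y)-q^{2n+3}XY/w_{n+1}.
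\]
So there are constants $\delta>0$, $\kappa<1$ and $C$ such that, for small $t$,
\[
|w_n-\rho(q^n)|\le\kappa|w_{n+1}-\rho(q^{n+1})|+Ct
\]
whenever $|w_{n+1}-\rho(q^{n+1})|\le\delta$. Both $w_n$ and $\rho(q^n)$ tend to
$1$ as $n\to\infty$. Descending induction gives $w_0=\rho(1)+O(t)$, uniformly.

Put $\lambda=\rho(1)+X$. Equation \eqref{char} at $s=1$ reads
$(\rho+X)(\rho+Y)=\rho$. It follows from this and \eqref{c1} that
\begin{equation}\label{lam}
\frac{J(X,qY)}{J(X,Y)}=\frac1\lambda+O(t|Y|),\qquad
\lambda^2-(1+X-Y)\lambda+X=0,
\end{equation}
where $\lambda=1$ at $Y=0$.

To identify $\lambda$, let $X=e(a)$ and $Y=\sigma e(b')$, now with
$b\le b'\le a/2$. Define $\vartheta(Y)$ by
\[
2\cos\vartheta=2\cos\pi a-e(-a/2)Y,\qquad 0<\Re\vartheta<\pi .
\]
The right side of this equation is real only if $\sigma=0$ or $b'=a/2$. It then
lies in $(-2,2)$, because $0<a<2/3$. So $\vartheta$ is analytic. The roots of
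the quadratic in \eqref{lam} are the distinct numbers
$e^{i(\pi a\mp\vartheta)}$, and $\lambda=e^{i(\pi a-\vartheta)}$.

Multiplying \eqref{lam} over $(X,Y)=(x,q^ny)$, $n\ge0$, we obtain
$t\log|I(x,y;q)|\to2\pi^2\mu(b)$, where
\[
\mu(b')=\frac1{2\pi^2}\int_0^1\Im\vartheta(\sigma e(b'))\,\frac{d\sigma}\sigma .
\]
The claim for $a-b$, after conjugation, allows the same argument at
$(1/x,y/x)$. Replacing $(X,Y)$ by $(1/X,Y/X)$ in \eqref{lam} replaces $\lambda$
by $1/\lambda$. Thus $t\log|I(1/x,y/x;q)|\to-2\pi^2\mu(b)$. This proves the
estimates, with $\mu=\mu(b)$.

Finally, $\mu(a/2)=0$. Differentiation under the integral sign gives
$\mu'(b')=\Re\vartheta(e(b'))/\pi-a$. Hence $\mu(b')+(1-a)(a/2-b')$ vanishes at
$b'=a/2$ and has derivative in $(-1,0)$. This gives \eqref{d}.
\end{proof}

The next lemma will let us reach a good pair.

\begin{lemma}\label{Lgood}
Let $x,y$ be as in \eqref{xy}, and suppose that \textup{(II)} does not hold.
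Then $j(\alpha,\beta)+l(a,b)$ is good for some coprime integers $j,l$.
\end{lemma}

\begin{proof}
Let $\chi(j,l)=j(\alpha,\beta)+l(a,b)\in(\mathbb Q/\Z)^2$. The image of $\chi$
is a nontrivial finite group. A pair $(a',b')$ which is not good gives two
equal arcs, so it lies in one of the subgroups
\[
H_1:\ a'+b'=0,\qquad H_2:\ b'=2a',\qquad H_3:\ a'=2b'.
\]
Permutations of the three points permute these subgroups, and any two of them
meet in the same group of order three.

Suppose first that the image of $\chi$ lies in one of them, say $H_1$. It is
then cyclic of order $n>1$, and $n\ne3$ because (II) fails. Every element of it
is the image of a primitive vector, since $\Z^2$ has a basis with one vector in
$\ker\chi$. The pair $(g,-g)$ is good for $1/3<g\le1/2$, so we may take
$g=\lfloor n/2\rfloor/n$.

Otherwise each $\chi^{-1}(H_i)$ lies in a subgroup of prime index. Such a
subgroup is the preimage of a line modulo that prime. Nonzero residue vectors
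modulo finitely many primes always lift to a primitive vector. So some
primitive vector avoids all three $\chi^{-1}(H_i)$, unless the three subgroups
of prime index are the three subgroups of index two.

These have no primitive vector in common, pairwise, and each is generated by
its primitive vectors. So we are done unless they equal the $\chi^{-1}(H_i)$.
In that case the image of $2\chi$ has order $1$ or $3$, while the image of
$\chi$ has even order. Choose a primitive vector which is killed by the
$3$-part of $\chi$ and not by the $2$-part. Its image has order two. It gives
arcs of relative lengths $0,\frac12,\frac12$, and so is good.
\end{proof}

\section{The Classification of the $q$-Bessel Series}

We need one more piece of notation. Put
\[
S(w,z)=J(w/p,z/p;p)=\sum_{i,j\ge0}
\frac{(-1)^{i+j}p^{(i+j)(i+j-1)/2}w^iz^j}{(p;p)_i(p;p)_j}.
\]
For bounded $w$ and $z$,
\begin{equation}\label{S}
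S(w,z)=1-w-z+O(p).
\end{equation}

\begin{proposition}\label{P2}
Let $x,y$ be as in \eqref{xy}, and assume \eqref{norm}. If $(x,y)$ is not free,
then \textup{(I)} holds.
\end{proposition}

\begin{proof}
Take $\ell=(\ell_0,\ell_1)$ from Proposition \ref{P1}(b), applied to
\eqref{M}. We may assume that $\ell$ is bounded near $\tau=0$. On the upper ray
write $(F,F^*)=\ell\,U(x,y)$, which is not the zero vector.

\emph{Step 1: Four functions and their sizes.} For $(a',b')\equiv(a,b)$ modulo
$1$, put $u=\alpha\tau+a'$, $v=\beta\tau+b'$ and
\[
g_{a',b'}=\ell_0W(u,v)+\ell_1W(u,v+\tau).
\]
Here $\ell$ is continued from the upper ray to a half-disc in $\Re\tau\ge0$.
For $(a',b')\equiv(-a,-b)$, define $\hat g_{a',b'}$ by the same formula, but
with $\ell$ replaced by the Puiseux series which equals $\bar\ell$ on the upper
ray. By Lemma \ref{LW}, all these functions satisfy the growth condition of
Lemma \ref{LO}(iii). By conjugation, the estimates of Lemma \ref{Lrate} also
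hold with $(-a,-b)$ in place of $(a,b)$.

Suppose $0<|a'|<1$, $|b'|<1$ and $|a'-b'|<1$. Then the series in $\tx,\ty$
occurring in \eqref{Wup} and \eqref{Wlow} tend to $1$ on the respective rays.
On the upper ray, $|\theta(\tx;p)|$ is asymptotic to $p^{-a^+}$, where
$a^+=\max(a',0)$. Put
\[
\nu=h+\mu/2,\qquad D=\mu-a'(a'-2b'+1)/2 .
\]
By \eqref{E} and Lemma \ref{Lrate}, the two terms of \eqref{Wup} are
$p^{-\kappa+o(1)}$ in modulus, with $\kappa=\nu-a^+$ and $\kappa=\nu-a^+-D$.
For the two terms of \eqref{Wlow}, the exponents are $\kappa=-\nu$ and
$\kappa=-\nu+D+a'$. Using \eqref{norm} and \eqref{d}, we find:
\[
\begin{array}{l|c|c}
\text{function}&D&\text{size}\\ \hline
g_{a-1,b}&d&(\nu,\,-\nu)\\
g_{a,b}&d-a+b&(\nu-d-b,\,-\nu+d+b)\\
\hat g_{-a,-b}&d+b&(\nu,\,-\nu)\\
\hat g_{1-a,-b}&d-1+a&(\nu-d,\,-\nu+d)
\end{array}
\]
Multiplication by $e(\kappa/\tau)$ adds $(\kappa,-\kappa)$ to the size. So both
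members of each of the pairs
\begin{equation}\label{pairs}
\bigl(g_{a-1,b},\ e((d+b)/\tau)\,g_{a,b}\bigr),\qquad
\bigl(\hat g_{-a,-b},\ e(d/\tau)\,\hat g_{1-a,-b}\bigr)
\end{equation}
have size $(\nu,-\nu)$.

\emph{Step 2: Their values on the upper ray.} Put
\[
z_1=e(-\beta)p^{\,b},\qquad z_2=e(\beta-\alpha)p^{\,a-b},\qquad
z_3=e(\alpha)p^{1-a}.
\]
Then $z_1z_2z_3=p$, $|z_1|\le1$, $|z_3|\le|z_2|$ and $z_2\to0$. Put also
\begin{align*}
S_1&=S(z_1z_2,z_2),&S_2&=S(pz_3,z_2z_3),\\
S_3&=S(pz_1z_2,pz_2),&S_4&=S(z_3,z_2z_3),\\
S_5&=S(z_3,z_1z_3),&S_6&=S(pz_1z_2,pz_1),\\
S_7&=S(pz_3,pz_1z_3),&S_8&=S(z_1z_2,pz_1).
\end{align*}
By \eqref{S}, each $S_i$ is $1+O(z_2)$.

Let $E_{a',b'}$ denote \eqref{E} with $(a',b')$ in place of $(a,b)$. On the
upper ray,
\[
\frac{E_{a,b}}{E_{a-1,b}}=-\frac1{z_2},\qquad
\frac{\overline{E_{-a,-b}}}{E_{a-1,b}}=-z_1,\qquad
\frac{\overline{E_{1-a,-b}}}{E_{a-1,b}}=\frac1{z_3}.
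\]
Set $H=-E_{a-1,b}F^*$ and $\Theta=\theta(z_3;p)$. Then \eqref{Wup}, together
with $\theta(pz;p)=\theta(1/z;p)=-\theta(z;p)/z$, gives
\begin{equation}\label{forms}
\begin{aligned}
\Theta\,g_{a-1,b}&=S_1F+S_2H,\\
\Theta\,g_{a,b}&=-z_1(z_2S_3F-S_4H),\\
\Theta\,\overline{\hat g_{-a,-b}}&=S_5F-z_1S_6H,\\
\Theta\,\overline{\hat g_{1-a,-b}}&=-(z_3S_7F+S_8H).
\end{aligned}
\end{equation}

\emph{Step 3: Two linear relations.} By the choice of $\ell$, the ratio $H/F$
is a convergent Puiseux series in $p$, or is $\infty$. By \eqref{forms}, the
ratio of the members of either pair in \eqref{pairs} is a real power of $p$
times such a series, unless one member vanishes. It therefore tends to a limit
in $\hat\C$, with chordal error $O(p^\delta)$ for some $\delta>0$. In all
cases, some nontrivial constant linear combination of the two members has size
$(\nu-\delta,-\nu)$. By Lemma \ref{LO}(iii), this combination is zero. So there
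are nonzero constant vectors $(c_0,c_1)$ and $(c_0',c_1')$ with
\begin{align*}
c_1p^d(S_1F+S_2H)+c_0(z_2S_3F-S_4H)&=0,\\
c_1'p^d(S_5F-z_1S_6H)-c_0'(z_3S_7F+S_8H)&=0 .
\end{align*}
Since $(F,H)\ne0$, the determinant of this system vanishes:
\begin{multline*}
(c_1p^dS_1+c_0z_2S_3)(c_1'p^dz_1S_6+c_0'S_8)\\
=(c_0S_4-c_1p^dS_2)(c_1'p^dS_5-c_0'z_3S_7).
\end{multline*}
By \eqref{d}, we have $d>0$ and $z_2=o(p^{2d})$. The terms of order $p^d$ give
$c_1c_0'=c_0c_1'$, so we may take $(c_0',c_1')=(c_0,c_1)$. The equation becomes
\begin{equation}\label{quad}
c_1^2p^{2d}\,\mathcal A+c_0c_1p^d\,\mathcal B+c_0^2\,\mathcal C=0,
\end{equation}
where
\begin{align*}
\mathcal A&=S_2S_5+z_1S_1S_6=1+z_1+O(z_2),\\
\mathcal B&=S_1S_8-S_4S_5+z_1z_2S_3S_6-z_3S_2S_7=O(z_2),\\
\mathcal C&=z_2S_3S_8+z_3S_4S_7=z_2+z_3+O(z_2^2).
\end{align*}

\emph{Step 4: Equation \eqref{quad} forces $z_1=-1$ and $z_3=-z_2$.} Recall
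that the $z_i$ are monomials in $p$. We distinguish three cases.

Suppose $c_0c_1\ne0$. Dividing \eqref{quad} by $p^{2d}$ shows that
$\mathcal A\to0$, so $z_1=-1$. Then $\mathcal A=O(z_2)$, and \eqref{quad} gives
$\mathcal C=o(z_2)$. Thus $z_3=-z_2$.

Suppose $c_1=0$. Then $\mathcal C=0$, so $z_3=-z_2$ and $S_3S_8=S_4S_7$. By
\eqref{S}, the last equation gives $z_2(1+z_1+z_2)=O(p)$. Since $p=o(z_2)$, we
get $z_1=-1$.

Suppose $c_0=0$. Then $\mathcal A=0$, so $z_1=-1$ and $z_2z_3=-p$. The equation
$S_2S_5=S_1S_6$ now reads $\Psi(z_3)=\Psi(-z_2)$, where
$\Psi(z)=S(pz,-p)S(z,-z)$. The series for $S$ shows that
$\Psi'(z)=-p\,(1+O(p+|z|))$. Hence
\[
0=\Psi(z_3)-\Psi(-z_2)=-p\,(z_3+z_2)(1+o(1)),
\]
and again $z_3=-z_2$.

Now $z_1=-1$ means that $b=0$ and $\beta\in\frac12+\Z$. Then $z_3=-z_2$ means
that $a=\frac12$ and $2\alpha\in\Z$. So $x=-q^\alpha$ and $y=q^\beta$ satisfy
(I).
\end{proof}

We now prove Theorem \ref{T2}.

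\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $(x,y)$ is not free. By Proposition \ref{P1}(a), this remains true
after the substitution $(\alpha,a;\beta,b)\mapsto(-a,\alpha;-b,\beta)$. By
Lemma \ref{Lsym}, it remains true after
$(\alpha,a;\beta,b)\mapsto(\alpha,a\pm\alpha;\beta,b\pm\beta)$. So it is true
throughout the orbit of $(x,y)$ under the resulting action of
$\mathrm{SL}_2(\Z)$.

Suppose also that (II) fails. By Lemma \ref{Lgood}, the orbit contains a pair
for which $(a,b)$ is good. By Lemma \ref{Lsym}, we may then arrange
\eqref{norm}. Proposition \ref{P2} shows that the new pair satisfies (I).
Condition (I) says that $x$ and $y$ generate a Klein four-group modulo
$q^{\Z}$, and all the operations used preserve this property. So the original
pair satisfies (I).

For the converse, let $z^2=q$. Rogers' identities \cite{Ro}
\begin{align*}
\sum_{n\ge0}\frac{z^{n^2}}{(z^4;z^4)_n}
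&=\frac1{(-z^2;z^2)_\infty(z;z^5)_\infty(z^4;z^5)_\infty},\\
\sum_{n\ge0}\frac{z^{n^2+2n}}{(z^4;z^4)_n}
&=\frac1{(-z^2;z^2)_\infty(z^2;z^5)_\infty(z^3;z^5)_\infty}
\end{align*}
evaluate $I(-1,-1/z;q)$ and $I(-1,-z;q)$. Using both signs of $z$, we see that
all entries of $U(-1,\pm q^{-1/2})$ lie in $\cP$. Next, by \eqref{Ram} and
Lemma \ref{Lcf}, the class of $U(e(1/3),e(2/3))$ lies in $\PGL(\cP)$, since a
M\"obius transformation is determined by three values. These pairs are
therefore not free.

Modulo $q^{\Z}$, the pairs satisfying (I) form a single orbit of
$\mathrm{SL}_2(\Z)$, and so do the pairs satisfying (II). In both cases
$y\notin q^{\Z}$, so Lemma \ref{Lsym} allows us to multiply either $x$ or $y$
by an integer power of $q$. Hence no pair satisfying (I) or (II) is free.
\end{proof}

\section{Applications to Continued Fractions}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $x=\omega_1/\omega_2$ and $y=-c/\omega_2$. Since $x$ is a constant, (I) is
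equivalent to (i). Since $-x^2=1+x$ for a primitive cube root of unity $x$,
(II) is equivalent to (ii).

In case (i) with $k=-1$, the limits lie in $\cP$ by Rogers' identities and
Lemma \ref{Lcf}. In case (ii) with $k=0$, an equivalence transformation reduces
$G$ to a constant multiple of \eqref{R3}, and \eqref{Ram} applies. Changing $k$
by one amounts to passing to a tail. This proves the first assertion.

In the remaining cases $U(x,y)$ is free. By Lemma \ref{Lcf}, so is
\[
\begin{pmatrix}A_0&B_0\\A_1&B_1\end{pmatrix}
=\begin{pmatrix}1&1\\ \omega_1&\omega_2\end{pmatrix}Y^{-1}.
\]
Its determinant is constant, so any three of its entries are differentially
independent.

The limit $A_j/B_j$ is the value at $x^j$ of the M\"obius transformation
defined by $Y^{-1}$. The values at any three distinct constants determine the
class of $Y$ rationally, so they are differentially independent. If $r=2$, use
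any third constant.
\end{proof}

The following corollary answers the question in \cite{BM}.

\begin{corollary}\label{C1}
Let $\omega$ be a primitive $m$-th root of unity, where $m\ge3$. If $m\ne6$,
then every limit of
\[
\K\frac{-1}{\omega+\omega^{-1}+q^n}
\]
is differentially transcendental over $\cP$. In particular, no limit is an
algebraic function of $q$, modular forms and products
$(\zeta q^s;q^M)_\infty$ with $\zeta q^s$ a monomial.
\end{corollary}

\begin{proof}
In Theorem \ref{T1}, take $\omega_1=\omega$, $\omega_2=\omega^{-1}$ and $c=1$.
Case (i) cannot occur. Case (ii) requires $\omega+\omega^{-1}=1$, that is,
$m=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $(w;q)_\infty(-w;q)_\infty=(w^2;q^2)_\infty$, the definition of $J$ gives
\[
J(x,-x)=R(qx^2;q^2),\qquad J(qx,-qx)=R(q^3x^2;q^2).
\]
Choose a monomial $x$ with $qx^2=\lambda(2\tau)$, taking the sign so that
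$x\notin q^{\Z}$, and put $y=-x$. Condition (II) fails, because $y/x$ has order
two modulo $q^{\Z}$. Condition (I) would make $x^2$ an odd power of $q$, which
means $\lambda\in q^{\Z}$. So the matrix \eqref{V} is free, and the two entries
of its first column are differentially independent over $\cP$. The substitution
$\tau\mapsto2\tau$ maps $\cP$ into itself, and the theorem follows.
\end{proof}

\begin{example}
(i) The two limits of the Stern--Stolz fraction $\K\,1/q^n$ are differentially
independent over $\cP$. The two limits of $\K\,1/q^{n-1/2}$ lie in $\cP$.

(ii) The fraction $\K\,(-1)/(1-q^n)$ differs from \eqref{R3} by one sign and
also has three limits. They are differentially independent over $\cP$.

(iii) Any three of the four limits of $\K\,(-1)/(\sqrt2+q^n)$ are
differentially independent over $\cP$.

(iv) The generating function $R(-q)/R(-1)$ for fountains of coins \cite{OW} is
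differentially transcendental over $\cP$.
\end{example}

\section{Concluding Remarks}

The number three in Theorem \ref{T1} cannot be increased. By Lemma \ref{Lcf},
the cross-ratio of any four limits is constant.

Our results concern the limits as functions of $q$, and say nothing about their
values at a particular point. The restriction to monomials is used in
Proposition \ref{P1}, where the series must be periodic on both sides of
$\tau\mapsto-1/\tau$. We have not treated arbitrary complex constants $c$ in
\eqref{G}.

Garoufalidis and Wheeler \cite{GW} prove transformations like \eqref{cocycle}
for Heine's series. Heine's continued fraction includes, as special or limiting
cases, the cubic, Ramanujan--Selberg and G\"ollnitz--Gordon fractions. Can the
comparison in Section 6 be carried out for that larger family? If so, does it
produce any product formula that is not already known?

\begin{thebibliography}{99}

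\bibitem{AK} J. E. Andersen and R. Kashaev,
\emph{A TQFT from quantum Teichm\"uller theory},
Comm. Math. Phys. \textbf{330} (2014), 887--934.

\bibitem{ABSYZ} G. E. Andrews, B. C. Berndt, J. Sohn, A. J. Yee and
A. Zaharescu, \emph{Continued fractions with three limit points},
Adv. Math. \textbf{192} (2005), 231--258.

\bibitem{BDP} C. Beem, T. Dimofte and S. Pasquetti,
\emph{Holomorphic blocks in three dimensions}, arXiv:1211.1986.

\bibitem{BM} D. Bowman and J. Mc Laughlin,
\emph{Continued fractions with multiple limits}, arXiv:math/0403027.

\bibitem{BM2} D. Bowman and J. Mc Laughlin,
\emph{Asymptotics and sequential closures of continued fractions and
generalizations}, arXiv:0709.1909.

\bibitem{C} P. J. Cassidy, \emph{Differential algebraic groups},
Amer. J. Math. \textbf{94} (1972), 891--954.

\bibitem{D} Y. Domar,
\emph{On the existence of a largest subharmonic minorant of a given function},
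Ark. Mat. \textbf{3} (1957), 429--440.

\bibitem{DHR} T. Dreyfus, C. Hardouin and J. Roques,
\emph{Functional relations of solutions of $q$-difference equations},
arXiv:1603.06771.

\bibitem{F} L. D. Faddeev,
\emph{Discrete Heisenberg--Weyl group and modular group},
Lett. Math. Phys. \textbf{34} (1995), 249--254.

\bibitem{GGM} S. Garoufalidis, J. Gu and M. Mari\~no,
\emph{The resurgent structure of quantum knot invariants},
Comm. Math. Phys. \textbf{386} (2021), 469--493.

\bibitem{GK} S. Garoufalidis and R. Kashaev,
\emph{From state integrals to $q$-series}, arXiv:1304.2705.

\bibitem{GW} S. Garoufalidis and C. Wheeler,
\emph{Modular $q$-holonomic modules}, arXiv:2203.17029.

\bibitem{HS} C. Hardouin and M. F. Singer,
\emph{Differential Galois theory of linear difference equations},
Math. Ann. \textbf{342} (2008), 333--377.

\bibitem{IS} M. E. H. Ismail and D. Stanton,
\emph{Ramanujan continued fractions via orthogonal polynomials},
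Adv. Math. \textbf{203} (2006), 170--193.

\bibitem{KS} T. H. Koornwinder and R. F. Swarttouw,
\emph{On $q$-analogues of the Fourier and Hankel transforms},
Trans. Amer. Math. Soc. \textbf{333} (1992), 445--461.

\bibitem{OW} A. M. Odlyzko and H. S. Wilf,
\emph{The editor's corner: $n$ coins in a fountain},
Amer. Math. Monthly \textbf{95} (1988), 840--843.

\bibitem{PA} \emph{Pattern-avoiding permutations and differential
transcendence}, preprint, arXiv:2612.26140.

\bibitem{Ro} L. J. Rogers,
\emph{Second memoir on the expansion of certain infinite products},
Proc. London Math. Soc. \textbf{25} (1894), 318--343.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed.,
Oxford University Press, 1939.

\bibitem{Z} D. Zagier, \emph{The dilogarithm function}, in: Frontiers in Number
Theory, Physics, and Geometry II, Springer, 2007, 3--65.

\end{thebibliography}
\end{document}
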